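\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[left=3.5cm,right=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\newcommand{\oo}{\omega}
\newcommand{\omg}{{\omega_1}}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\tri}{\vartriangleleft}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cc}{\mathfrak c}

\begin{document}

\title{Minimal uncountable linear orders and a large continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An uncountable linear order is \emph{minimal} if it embeds into each of its uncountable suborders. J.~T.~Moore showed that $\omg$ and $-\omg$ are the only such orders in a certain model of CH. We prove that this statement places no bound on the continuum: whenever $\kappa^{\aleph_1}=\kappa$, it holds in a ccc extension where $2^{\aleph_0}=2^{\aleph_1}=\kappa$. In addition, all Aronszajn trees can be special and Martin's Axiom can hold for Suslin ccc posets; alternatively, there can be a Suslin tree. Finally, we obtain models with arbitrarily large continuum and no uncountable strongly surjective linear orders.
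\end{abstract}
\maketitle

\section{Introduction}

Which uncountable linear orders are as small as possible? An uncountable order $L$ is called \emph{minimal} if every uncountable suborder of $L$ contains a copy of $L$. The obvious examples are $\omg$ and its reverse $-\omg$. Any other example is a real type or an Aronszajn line, and both kinds occur consistently. There is a minimal real type if all $\aleph_1$-dense sets of reals are isomorphic, which J.~Baumgartner proved consistent \cite{baumiso}. There is a minimal Aronszajn line under $\mathrm{MA}_{\aleph_1}$ \cite{walks}, under $\diamondsuit^+$ \cite{baum,soukup}, and even under $\diamondsuit$ \cite{CEM}.

On the other hand, J.~T.~Moore \cite{moore} proved that $\omg$ and $-\omg$ may be the only minimal uncountable linear orders. His argument combines a uniformization principle for Aronszajn trees with the weak diamond, which is equivalent to $2^{\aleph_0}<2^{\aleph_1}$ \cite{DS}. The model comes from a countable support iteration that adds no reals. The theorem was later extended to non-$\sigma$-scattered orders by H.~Lamei Ramandi and Moore \cite{LM}. D.~T.~Soukup extended it to strongly surjective orders \cite{soukup} and to a model with a Suslin tree \cite{soukup2}. (See \cite{KM} for recent work on Countryman lines under CH.)

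All of these models satisfy CH, and we know of no earlier model of Moore's statement in which CH fails. This leaves a basic problem: \emph{if the continuum is large, must there be a minimal uncountable linear order other than $\omg$ and $-\omg$?} We show that the answer is no. For any $\kappa$ with $\kappa^{\aleph_1}=\kappa$, there is a ccc extension in which $2^{\aleph_0}=2^{\aleph_1}=\kappa$ and $\omg$, $-\omg$ are the only minimal uncountable linear orders. No large cardinals or further assumptions on the ground model are needed.

Our starting point is an idea from \cite{soukup}. The trace of a monotone map on a countable elementary submodel already determines a cut that has to be filled in the target. So the map cannot exist if the decision to fill that cut is independent of the trace. In \cite[Section 3]{soukup}, this independence is obtained for real types in the Cohen model, where the trace lies in a small intermediate extension. For Aronszajn lines, it is obtained in \cite[Section 5]{soukup} from CH and uniformization. We make the first mechanism work for Aronszajn lines.

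To this end, Section \ref{sec:guards} introduces a variant of the finite specialization of an Aronszajn tree $T$. A condition may forbid a colour along \emph{any} countable sequence, whether or not that sequence has an upper bound in $T$. As a result, the part of the forcing below a countable level is a Borel poset and a complete subforcing. In Section \ref{sec:trace}, we show that this survives finite support iterations of any length, which provides the intermediate extensions that we need.

The main result, Theorem \ref{thm:main}, is proved in Section \ref{sec:model}. It applies to all monotone maps with uncountable range, so it treats embeddings and surjections together. In the resulting model all Aronszajn trees are special and, for regular $\kappa$, Martin's Axiom holds for Suslin ccc posets. Hence these consequences of Martin's Axiom do not suffice to produce a minimal Aronszajn line. In Section \ref{sec:suslin}, we keep a Suslin tree instead, and so remove CH from the main result of \cite{soukup2}. A few remaining questions are collected at the end.

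\subsection{Acknowledgements}
Lemma \ref{lm:trace} adapts the arguments of \cite[Sections 3 and 5]{soukup}, the latter of which builds on \cite{moore}. Finite specialization and the ultrafilter argument in Proposition \ref{prop:ccc} are due to Baumgartner, Malitz and Reinhardt \cite{BMR}. Restricting an iteration of definable posets to a set of coordinates is a technique of Judah and Shelah \cite{JS}. The use of a free Suslin tree in Section \ref{sec:suslin} follows \cite{soukup2}.

\subsection{Notations}
We follow \cite{jech} and write $\cc=2^{\aleph_0}$. A map $\varphi$ between linear orders is \emph{monotone} if $x\leq y$ implies $\varphi(x)\leq\varphi(y)$. A linear order is \emph{short} if it embeds neither $\omg$ nor $-\omg$. In that case each of its subsets has a countable cofinal subset and a countable coinitial subset. A \emph{real type} is an uncountable order that embeds into $\mathbb R$. An \emph{Aronszajn line} is an uncountable short order containing no real type.

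Given a linear order $L=(\omg,\tri)$ and $\alpha\leq x<\omg$, we let $c_\alpha(x)\in 2^\alpha$ be the characteristic function of $\{z<\alpha:z\tri x\}$. This is the \emph{cut} of $x$ over $\alpha$.

Outside Section \ref{sec:suslin}, a tree is a subset $T$ of $\oo^{<\omg}$ closed under initial segments. We write $T\uhr\delta$ for the set of its nodes of length less than $\delta$. Any abstract Aronszajn tree embeds into one of this form: enumerate each level, and send a node to the sequence of indices of the nodes below or equal to it.

Stronger forcing conditions are smaller. We write $\PP'\lessdot\PP$ if $\PP'$ is a suborder of $\PP$ with the same incompatibility relation, and each dense subset of $\PP'$ is predense in $\PP$. Elementary submodels are taken in $H(\theta)$ for a large regular $\theta$. If $M$ is such a model, $\PP\in M$ is ccc and $G\subseteq\PP$ is generic, then $M[G]\prec H(\theta)^{V[G]}$ and $M[G]\cap V=M$.

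A \emph{Suslin ccc} poset is a ccc poset of reals whose domain, order and incompatibility relation are $\mathbf\Sigma^1_1$ \cite{JS}. These three relations are absolute, and so is the $\mathbf\Pi^1_1$ statement that a given countable set is predense. A code for such a poset also defines a Suslin ccc poset in any inner model with the same $\omg$ that contains the code.

\section{On specializing Aronszajn trees with guards}\label{sec:guards}

We begin with the single step of our iterations.

\begin{dfn}
Let $T$ be a tree. The poset $\QQ(T)$ consists of the pairs $(a,B)$ such that
\begin{enumerate}[(1)]
\item $B$ is a finite subset of $\oo^{<\omg}\times\oo$ and $a\subseteq B\cap(T\times\oo)$, and
\item if $(t,n)\in a$ and $(b,n)\in B$, then $t$ is not a proper initial segment of $b$.
\end{enumerate}
Conditions are ordered by reverse inclusion in both coordinates. Elements of $a$ are called \emph{markers}, elements of $B$ are called \emph{guards}, and $n$ is their \emph{colour}.

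For $\delta<\omg$, let $\QQ_\delta(T)$ consist of the conditions whose markers have length less than $\delta$ and whose guards have length at most $\delta$.
\end{dfn}

Two conditions are compatible exactly when their coordinatewise union is a condition. Note that a guard need not sit on a node of $T$. Thus $\QQ_\delta(T)$ depends only on $\delta$ and $T\uhr\delta$, and not on which branches of $T\uhr\delta$ continue to level $\delta$.

Given a generic filter, let $A_n$ be the set of nodes which receive a marker of colour $n$, and let
$$S_n=\{t\in T: s\notin A_n\text{ for all }s\subseteq t\}.$$
Each $A_n$ is an antichain, because markers are also guards.

\begin{prop}\label{prop:ccc}
If $T$ is an Aronszajn tree, then $\QQ(T)$ is ccc and forces
$$T=\bigcup_{n<\oo}A_n=\bigcup_{n<\oo}S_n.$$
\end{prop}

\begin{proof}
Take a condition, a node $t$, and a colour $n$ which the condition does not use. Adding $(t,n)$ as a marker and a guard forces $t\in A_n$. Adding instead the guard $(t^\frown 0,n)$ forces $t\in S_n$. This proves the equalities.

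Suppose that $\{p_\alpha:\alpha<\omg\}$ is an antichain. We may assume that the sets of markers form a $\Delta$-system. We may also assume that, for fixed $k$ and $l$, the markers of $p_\alpha$ outside the root sit on nodes $t^\alpha_i$ $(i<k)$, and the guards of $p_\alpha$ sit on sequences $b^\alpha_j$ $(j<l)$. A node carries only countably many markers, and a sequence has only countably many initial segments. So, after thinning out, $t^\beta_i\not\subseteq b^\alpha_j$ for all $\alpha<\beta$ and all $i,j$. In particular, the nodes $t^\alpha_i$ are distinct for distinct $\alpha$.

A marker from the root conflicts with no guard of any $p_\alpha$. Hence, for $\alpha<\beta$, incompatibility means that $t^\alpha_i\subseteq b^\beta_j$ for some $i,j$. Fix a uniform ultrafilter $\mathcal U$ on $\omg$. There are $i,j$ such that
$$\{\beta:t^\alpha_i\subseteq b^\beta_j\}\in\mathcal U$$
for uncountably many $\alpha$. Any two of the corresponding nodes $t^\alpha_i$ are initial segments of a common sequence. So they form an uncountable chain in $T$, a contradiction.
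\end{proof}

The next lemma is the reason for allowing arbitrary guards.

\begin{lemma}\label{lm:abs}
Let $W'\subseteq W$ be transitive models of ZFC and let $T\in W$ be a tree. Suppose that $\delta$ and $T\uhr\delta$ belong to $W'$ and are countable there. Then each dense subset $D\in W'$ of $\QQ_\delta(T)^{W'}$ is predense in $\QQ(T)^W$.
\end{lemma}

\begin{proof}
In $W'$, enumerations of $\delta$ and $T\uhr\delta$ identify $\QQ_\delta(T)$ with a Borel poset whose compatibility relation is Borel. It is $\sigma$-centered, as conditions with the same markers have a common extension. So $D$ has a countable predense subset. By $\mathbf\Pi^1_1$-absoluteness, that subset is predense in $\QQ_\delta(T)^W$.

Now take $p\in\QQ(T)^W$. Define $\bar p\in\QQ_\delta(T)^W$ by deleting the markers of length at least $\delta$ and cutting each guard of length greater than $\delta$ down to length $\delta$. Pick $d\in D$ compatible with $\bar p$.

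If a marker of $d$ conflicted with a guard of $p$, then it would conflict with the corresponding guard of $\bar p$, since its length is less than $\delta$. If a marker of $p$ conflicted with a guard of $d$, then it would have length less than $\delta$, so it would be a marker of $\bar p$. Neither can happen, and so $d$ is compatible with $p$.
\end{proof}

\section{When the trace of a map lies in a complete subforcing}\label{sec:trace}

We now extend Lemma \ref{lm:abs} to iterations, and then apply it to monotone maps.

\begin{dfn}
A \emph{guarded iteration} is a finite support iteration $\langle\PP_\xi,\dot\QQ_\eta:\xi\leq\gamma,\ \eta<\gamma\rangle$ in which each $\dot\QQ_\eta$ is one of the following:
\begin{enumerate}[(a)]
\item a name for $\QQ(\dot T_\eta)$, where $\dot T_\eta$ is forced to be an Aronszajn tree, or
\item a name for a Suslin ccc poset, given by a name for its code.
\end{enumerate}
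\end{dfn}

We write $\PP=\PP_\gamma$, which is ccc by Proposition \ref{prop:ccc}. As usual, each coordinate $p(\eta)$ of a condition is forced by the trivial condition to lie in $\dot\QQ_\eta$.

Fix a countable elementary submodel $M$ containing the iteration, including the names for the trees and codes. Let $\delta=M\cap\omg$. We define $\PP^M_\xi\subseteq\PP_\xi$ by recursion on $\xi\leq\gamma$. It consists of those $p$ whose support is a subset of $M$ and for which each $p(\eta)$ is a $\PP^M_\eta$-name for an element of $\dot\QQ^M_\eta$. Here $\dot\QQ^M_\eta$ names $\QQ_\delta(\dot T_\eta)$ in case (a), and the Suslin poset with the given code in case (b). In both cases it is \emph{computed in the extension by $\PP^M_\eta$}. We let $\PP^M=\PP^M_\gamma$.

\begin{mlemma}\label{lm:main}
The posets $\PP^M_\xi$ are well defined, and the following hold for $\xi\leq\gamma$.
\begin{enumerate}[(1)]
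\item $\PP^M_\xi\lessdot\PP_\xi$.
\item If $\xi\in M$, then each condition in $\PP_\xi\cap M$ is equivalent to one in $\PP^M_\xi$.
\item If $\xi\in M$, then each $\PP_\xi$-name in $M$ for a hereditarily countable set is equivalent to a $\PP^M_\xi$-name.
\end{enumerate}
\end{mlemma}

\begin{proof}
We use induction on $\xi$. Let $\eta\in M\cap\xi$. In case (b), clause (3) at $\eta$ gives a $\PP^M_\eta$-name for the code. In case (a), it gives $\PP^M_\eta$-names for enumerations of the sets $\dot T_\eta\uhr\beta$, $\beta<\delta$. So $T_\eta\uhr\delta$ belongs to the extension by $\PP^M_\eta$ and is countable there. Thus $\dot\QQ^M_\eta$ and $\PP^M_\xi$ are well defined.

(1) If $\xi=\eta+1$ and $\eta\notin M$, then $\PP^M_\xi=\PP^M_\eta\lessdot\PP_\eta\lessdot\PP_\xi$.

Suppose that $\xi=\eta+1$ and $\eta\in M$. Let $G\subseteq\PP_\eta$ be generic. Then $G'=G\cap\PP^M_\eta$ is generic as well. The poset $\QQ^M_\eta\in V[G']$ is a suborder of $\QQ_\eta\in V[G]$ with the same incompatibility relation. Its dense subsets from $V[G']$ are predense in $\QQ_\eta$, by Lemma \ref{lm:abs} in case (a) and by absoluteness in case (b).

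If $p,p'\in\PP^M_\xi$ have a common extension $r\in\PP_\xi$, choose $G$ containing $r\uhr\eta$. Then $p\uhr\eta,p'\uhr\eta\in G'$, and the values of $p(\eta)$ and $p'(\eta)$ are compatible in $\QQ^M_\eta$. So $p$ and $p'$ are compatible in $\PP^M_\xi$.

Next, let $D\subseteq\PP^M_\xi$ be dense and let $p\in\PP_\xi$. Choose $G$ containing $p\uhr\eta$. The set
$$\{d(\eta)^{G'}:d\in D,\ d\uhr\eta\in G'\}\in V[G']$$
is dense in $\QQ^M_\eta$. So one of its members is compatible with $p(\eta)^G$, and the corresponding $d$ is compatible with $p$.

Finally, let $\xi$ be a limit. Any two conditions lie in $\PP_\eta$ for some $\eta<\xi$, so incompatibility is preserved. If $D\subseteq\PP^M_\xi$ is dense and $p\in\PP_\eta$, then $\{d\uhr\eta:d\in D\}$ is dense in $\PP^M_\eta$. Hence some $d\uhr\eta$ is compatible with $p$, and then so is $d$.

(2) Let $p\in\PP_\xi\cap M$. Its support is a finite subset of $M$. For $\eta$ in the support, $p(\eta)\in M$ names a hereditarily countable set, so it is equivalent to a $\PP^M_\eta$-name. In case (a), the ccc and elementarity give an ordinal below $\delta$ which is forced to bound the lengths of all its guards. So in either case it names an element of $\dot\QQ^M_\eta$.

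(3) Take a name in $M$ for a real coding the given set. Each digit of this real is decided by a maximal antichain which belongs to $M$. That antichain is countable, hence a subset of $M$. Now apply (2).
\end{proof}

Next, we show that a single condition from $\PP^M$ pins down a cut which a given monotone map has to fill.

\begin{lemma}\label{lm:trace}
Let $L=(\omg,\tri)$ and $K$ be linear orders in $V$. Suppose that $p\in\PP$ forces that $L$ is short and that $\dot\varphi:K\to L$ is monotone with uncountable range. Assume that $L,K,p,\dot\varphi\in M$, and let $G\subseteq\PP$ be generic with $p\in G$.

Then there are $y\in K$ and $q\in G\cap\PP^M$ below $p$ such that $x=\dot\varphi^G(y)$ satisfies $x\geq\delta$ and
$$q\Vdash_{\PP}\ \dot\varphi(y)\geq\delta\ \text{ and }\ c_\delta(\dot\varphi(y))=c_\delta(\check x).$$
\end{lemma}

\begin{proof}
Let $\varphi=\dot\varphi^G$. Choose $y$ so that the ordinal $x=\varphi(y)$ is at least $\delta$, and let $s=c_\delta(x)\in V$.

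Suppose that $z<\delta$ and $z\tri x$. The set $\{w\in\ran\varphi:z\tri w\}$ belongs to $M[G]$ and contains $x$. It has a countable coinitial subset in $M[G]$, and this is a subset of $\delta$. So there is $w\in\delta\cap\ran\varphi$ with $z\tri w\tri x$. By elementarity, $w=\varphi(u)$ for some $u\in K\cap M[G]=K\cap M$. Monotonicity gives $u<_Ky$. The case $x\tri z$ is symmetric. Thus, for every $z<\delta$:
\begin{enumerate}[(i)]
\item if $s(z)=1$, then $z\tri\varphi(u)$ for some $u\in K\cap M$ with $u<_Ky$;
\item if $s(z)=0$, then $\varphi(u)\tri z$ for some $u\in K\cap M$ with $y<_Ku$.
\end{enumerate}

Apart from parameters in $V$, these statements mention only the trace $\varphi\uhr(K\cap M)$. By Main Lemma \ref{lm:main}(3), applied to each of the names $\dot\varphi(u)$ for $u\in K\cap M$, this trace has a $\PP^M$-name. So some $q\in G\cap\PP^M$ forces (i) and (ii) for all $z<\delta$. We can take $q\leq p$ by Main Lemma \ref{lm:main}(2). Since $\PP^M\lessdot\PP$, the condition $q$ forces the same statements in $\PP$.

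By monotonicity, $q$ forces that $z\tri\dot\varphi(y)$ whenever $s(z)=1$, and that $\dot\varphi(y)\tri z$ whenever $s(z)=0$. Hence it forces that $\dot\varphi(y)$ differs from every $z<\delta$ and has cut $s$ over $\delta$.
\end{proof}

\section{A model with large continuum and no minimal short orders}\label{sec:model}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_1}=\kappa$. Then some ccc poset forces the following.
\begin{enumerate}[(1)]
\item $\cc=2^{\aleph_1}=\kappa$.
\item Suppose that $L$ is an uncountable short linear order and $\mathcal K$ is a family of fewer than $\cf(\kappa)$ linear orders, each of size less than $\cf(\kappa)$. Then there is an uncountable $X\subseteq L$ such that every monotone map from a member of $\mathcal K$ into $X$ has countable range.
\item Every Aronszajn tree is special, and Martin's Axiom holds for Suslin ccc posets and fewer than $\cf(\kappa)$ dense sets.
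\end{enumerate}
\end{theorem}

The assumption implies $\cf(\kappa)>\omg$, by K\"onig's theorem. Before the proof, let us see how this solves our problem.

\begin{cor}\label{cor:min}
In the model of Theorem \ref{thm:main}, the only minimal uncountable linear orders are $\omg$ and $-\omg$. Moreover, if $L$ is uncountable and short, then any basis for the uncountable suborders of $L$ has size at least $\cf(\kappa)$.
\end{cor}

Here a \emph{basis} is a family of uncountable orders such that each uncountable suborder of $L$ embeds one of them.

\begin{proof}
A minimal order $L$ has size $\aleph_1$, since it embeds into a suborder of that size. If $L$ is not short, then it embeds into $\omg$ or $-\omg$, and so it is isomorphic to one of these. If $L$ is short, apply (2) with $\mathcal K=\{L\}$ to find an uncountable suborder containing no copy of $L$.

For the second statement, note that the members of size $\aleph_1$ of a basis still form a basis, and apply (2) to them.
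\end{proof}

The proof of Theorem \ref{thm:main} rests on three lemmas. The first is standard (compare \cite{trees}), but we need it for a specific tree. For $L=(\omg,\tri)$, let
$$T(L)=\{c_\alpha(x):\alpha\leq x<\omg\}.$$
This tree has height $\omg$, and its definition is absolute to extensions that preserve $\omg$.

\begin{lemma}\label{lm:tree}
$L$ is short if and only if $T(L)$ has no uncountable branch. If $L$ is an Aronszajn line, then $T(L)$ is an Aronszajn tree.
\end{lemma}

\begin{proof}
Suppose that $(x_i)_{i<\omg}$ is strictly increasing or strictly decreasing in $L$. For each $\alpha$, the cut $c_\alpha(x_i)$ is defined for all large $i$. It is eventually constant, since $\alpha$ is countable. These eventual values form an uncountable branch of $T(L)$.

Conversely, suppose that $L$ is short and that $b\in2^{\omg}$ has all its proper initial segments in $T(L)$. Let $I=b^{-1}(1)$ and $J=b^{-1}(0)$. Choose $\alpha$ so that $I\cap\alpha$ is cofinal in $I$ and $J\cap\alpha$ is coinitial in $J$. A point $x\geq\alpha$ with $c_\alpha(x)=b\uhr\alpha$ lies strictly above $I$ and strictly below $J$. This is impossible, as $I\cup J=L$.

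Finally, suppose that level $\alpha$ of $T(L)$ is uncountable. Pick one point $x\geq\alpha$ for each cut on this level, and fix an injection $e:\alpha\to\oo$. The map $x\mapsto\sum\{2^{-e(z)}:z<\alpha,\ z\tri x\}$ embeds these points into $\mathbb R$. So $L$ contains a real type.
\end{proof}

\begin{lemma}\label{lm:aron}
Let $L=(\omg,\tri)$ be such that $T(L)$ is an Aronszajn tree. Let $\PP$ be a guarded iteration whose first iterand is $\QQ(T(L))$. Then, in any extension by $\PP$, there is an uncountable $X\subseteq L$ such that every monotone map from a linear order $K\in V$ into $X$ has countable range.
\end{lemma}

\begin{proof}
Let $A_n$ and $S_n$ be the sets added by the first iterand, and put
$$X_n=\{x<\omg:c_x(x)\in S_n\}.$$
These sets cover $L$ by Proposition \ref{prop:ccc}, so one of them is uncountable. We show that no $X_n$ admits a monotone map with uncountable range from an order in $V$. Note that $T(L)$ is special in the extension, so $L$ is short there by Lemma \ref{lm:tree}.

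Suppose that $p$ forces that $\dot\varphi:K\to\dot X_n$ is monotone with uncountable range. Take a countable elementary submodel $M$ containing all these objects, and let $\delta=M\cap\omg$. Take a generic $G$ containing $p$. Let $y$, $x$ and $q$ be given by Lemma \ref{lm:trace}, and let $s=c_\delta(x)$. This is a node of $T(L)$ of length $\delta$.

We claim that $(s,n)$ can be added to $q(0)$ as both a guard and a marker. Since $x\in X_n$ and $s\subseteq c_x(x)$, no initial segment of $s$ lies in $A_n$. As $q\in G$, no marker of $q(0)$ conflicts with the new guard. Since $q\in\PP^M$, all guards of $q(0)$ have length at most $\delta$. So none of them conflicts with the new marker. This proves the claim.

Let $q'\leq q$ be the resulting condition. It forces that $s\in A_n$. It also forces that $\dot\varphi(y)\geq\delta$ and $c_\delta(\dot\varphi(y))=s$. Therefore $q'$ forces $\dot\varphi(y)\notin\dot X_n$, which contradicts $q'\leq p$.
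\end{proof}

\begin{lemma}\label{lm:real}
Let $L=(\omg,\tri)$ be a real type. Let $\PP$ be a guarded iteration which uses Cohen forcing at uncountably many stages. Then the conclusion of Lemma \ref{lm:aron} holds for $L$ and $\PP$.
\end{lemma}

\begin{proof}
Fix an embedding $e:L\to\mathbb R$ and distinct Cohen stages $\eta_x$ for $x<\omg$. Let $X$ consist of those $x$ for which the Cohen real added at stage $\eta_x$ starts with $1$. By genericity, $X$ is uncountable. The order $L$ remains short, as witnessed by $e$.

Suppose that $p$ forces that $\dot\varphi:K\to\dot X$ is monotone with uncountable range. Take $M$ containing these objects, the map $e$ and the sequence $(\eta_x)_{x<\omg}$, and let $\delta=M\cap\omg$. Take a generic filter containing $p$, and let $y$, $x$ and $q$ be given by Lemma \ref{lm:trace}.

Distinct points $v\tri v'$ outside $\delta$ have distinct cuts over $\delta$. Indeed, pick a rational $r$ between $e(v)$ and $e(v')$. The set $\{z:r<e(z)\}$ has a countable coinitial subset in $M$, so some $z<\delta$ satisfies $v\tri z\tri v'$.

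It follows that $q$ forces $\dot\varphi(y)=x$. However, $x\notin M$ implies $\eta_x\notin M$, so $\eta_x$ is not in the support of $q$. Hence we can extend $q$ to force $x\notin\dot X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We define a guarded iteration of length $\kappa$. Each iterand has size at most the continuum of its model. So, inductively, each $\PP_\xi$ has a dense subset of size at most $\kappa$. Hence it has at most $\kappa^{\aleph_1}=\kappa$ nice names for subsets of $\omg$.

By the usual bookkeeping, every name for a tree of size $\aleph_1$, and every name for a real, arising at a stage below $\kappa$ is considered at unboundedly many later stages. When a tree $T$ is considered, we force with $\QQ(T)$ if $T$ is Aronszajn at that stage. Otherwise we use $\QQ(T_*)$, for a fixed special Aronszajn tree $T_*\in V$. When a real is considered, we force with the Suslin ccc poset that it codes, or with Cohen forcing if it codes no such poset. In particular, unboundedly many iterands are Cohen forcing.

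Let $G\subseteq\PP_\kappa$ be generic, and let $G_\xi=G\cap\PP_\xi$. The count of names gives $2^{\aleph_1}\leq\kappa$, and Cohen reals are added at each limit stage. So (1) holds.

We use two standard facts. First, by the ccc, every set of fewer than $\cf(\kappa)$ ordinals in $V[G]$ belongs to $V[G_\xi]$ for some $\xi<\kappa$. Second, $V[G]$ is an extension of $V[G_\xi]$ by the remainder of the iteration, which is a guarded iteration in $V[G_\xi]$.

For (2), we may shrink $L$ and assume that $L=(\omg,\tri)$ is either a real type or an Aronszajn line. As $\cf(\kappa)$ is regular, there is $\xi_0<\kappa$ such that $V[G_{\xi_0}]$ contains $L$ and a copy of each member of $\mathcal K$.

If $L$ is a real type, we can also arrange that $V[G_{\xi_0}]$ contains an embedding of $L$ into $\mathbb R$. Then Lemma \ref{lm:real}, applied in $V[G_{\xi_0}]$, gives the desired $X$.

If $L$ is an Aronszajn line, then $T(L)$ is an Aronszajn tree in $V[G]$ by Lemma \ref{lm:tree}. Hence it is an Aronszajn tree in $V[G_\xi]$ for every $\xi\geq\xi_0$. So $\QQ(T(L))$ is the iterand at some stage $\xi\geq\xi_0$, and we apply Lemma \ref{lm:aron} in $V[G_\xi]$.

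For (3), the same reasoning shows that each Aronszajn tree of $V[G]$ is used at some stage. So it is special by Proposition \ref{prop:ccc}. Finally, take a Suslin ccc poset and fewer than $\cf(\kappa)$ maximal antichains in it. The code and the antichains all belong to $V[G_\xi]$ for some stage $\xi$ at which this poset is used. The generic filter added at that stage generates a filter meeting all the antichains.
\end{proof}

We finish this section with an application to the dual notion. A linear order is \emph{strongly surjective} if it has a monotone map onto each of its nonempty suborders. Such orders are short, and hence have size at most $\cc$ (see \cite{CCM,soukup}). We need two further results from \cite[Sections 3 and 6]{soukup}:
\begin{enumerate}[(a)]
\item a strongly surjective order contains no real type of size $\cc$;
\item if $\aleph_1<\cc$ and $\cf([\lambda]^\oo,\subseteq)<\cf(\cc)$ for all $\lambda<\cc$, then every short order of size $\cc$ contains a real type of size $\cc$.
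\end{enumerate}

\begin{cor}
Suppose that $\kappa=\kappa^{\aleph_1}$ is regular and $\lambda^{\aleph_0}<\kappa$ for all $\lambda<\kappa$. Then every strongly surjective linear order in the model of Theorem \ref{thm:main} is countable.
\end{cor}

\begin{proof}
By the ccc, $([\lambda]^\oo)^V$ is cofinal in $[\lambda]^\oo$ in the extension. So (a) and (b) show that a strongly surjective $L$ has size less than $\kappa$. If $L$ were uncountable, then Theorem \ref{thm:main}(2) with $\mathcal K=\{L\}$ would give a suborder onto which $L$ has no monotone map.
\end{proof}

Under GCH, the corollary applies to the successor of any uncountable regular cardinal.

\section{A Suslin tree, but no minimal Aronszajn line}\label{sec:suslin}

Our last goal is to show that Suslin's Hypothesis is not needed for the conclusion about minimal orders. Let $R$ be a normal Suslin tree. A \emph{derived tree} of $R$ is the level-wise product of the cones above finitely many distinct nodes from one level. The tree $R$ is \emph{free} (or \emph{full}) if all its derived trees are Suslin. Such trees exist under $\diamondsuit$ \cite{trees}. When we force with a tree, higher nodes are stronger conditions.

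\begin{theorem}\label{thm:suslin}
Suppose that $R$ is a free Suslin tree and $\kappa^{\aleph_1}=\kappa$ is infinite. Then there is a ccc extension in which $\cc=2^{\aleph_1}=\kappa$, the tree $R$ is still a free Suslin tree, and $\omg$ and $-\omg$ are the only minimal uncountable linear orders.
\end{theorem}

Call an Aronszajn tree \emph{resilient} if it has no uncountable branch in any extension by a derived tree of $R$. Lines whose tree is not resilient can be handled without any iteration.

\begin{lemma}\label{lm:free}
Suppose that $R$ is a free Suslin tree and $L=(\omg,\tri)$ is an Aronszajn line. If $T(L)$ is not resilient, then $L$ is not minimal.
\end{lemma}

\begin{proof}
A cone in a derived tree is again a derived tree. So there is a derived tree $U$ which forces that some $\dot b\in2^{\omg}$ is a branch through $T(L)$. Choose $u,v\in U$ on the same level such that all their coordinates are distinct, and let $U_u$, $U_v$ be the cones above them. The level-wise product of $U_u$ and $U_v$ is a derived tree. Hence $U_u$ is ccc in an extension $W$ by $U_v$.

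In $V$, let $S$ be the set of $t\in T(L)$ such that some condition in $U_u$ forces $t\subseteq\dot b$. This is a subtree of height $\omg$. We claim that $S$ has no uncountable branch in $W$.

Suppose that $b$ is such a branch. In $W$, consider the Boolean values of the statements $b\uhr\alpha\subseteq\dot b$ in the completion of $U_u$. They are nonzero and decreasing in $\alpha$, so they are eventually constant by the ccc. Thus a single $u'\in U_u$ forces $b\uhr\alpha\subseteq\dot b$ for all $\alpha$. For each $t$, whether $u'$ forces $t\subseteq\dot b$ is the same in $V$ and in $W$. So $b\in V$, which contradicts Lemma \ref{lm:tree}. This proves the claim.

In $V$, pick $x_\alpha\geq\alpha$ with $c_\alpha(x_\alpha)\in S$ for each $\alpha<\omg$, and let $X=\{x_\alpha:\alpha<\omg\}$. Then $X$ is uncountable. For each $\beta$, all but countably many $x\in X$ satisfy $c_\beta(x)\in S$. So, as in the proof of Lemma \ref{lm:tree}, a strictly monotone $\omg$-sequence in $X$ would give an uncountable branch of $S$. Hence $X$ is short in $W$.

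On the other hand, $T(L)$ has an uncountable branch in $W$, so $L$ is not short there. Therefore $L$ does not embed into $X$ in $W$, and so neither does it in $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suslin}]
We repeat the iteration from Theorem \ref{thm:main} with two changes. The only Suslin ccc poset used is Cohen forcing, and $\QQ(T)$ is used only when $T$ is resilient. The default tree $T_*$ is resilient because it is special. As before, $\cc=2^{\aleph_1}=\kappa$ in the final model $V[G]$.

We check by induction that each derived tree $U$ remains ccc, and hence Suslin. This property is preserved by Cohen forcing, and at limit stages of a finite support ccc iteration. Suppose that $T$ is resilient at some stage. Then $T$ is Aronszajn after forcing with $U$, so $\QQ(T)$ as computed there is ccc by Proposition \ref{prop:ccc}. The original $\QQ(T)$ is a suborder with the same incompatibility relation, so it is ccc there too. Thus $U\times\QQ(T)$ is ccc, and $U$ remains ccc after forcing with $\QQ(T)$.

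Suppose that $L\in V[G]$ is minimal and is neither $\omg$ nor $-\omg$. As in Corollary \ref{cor:min}, $L$ is short and of size $\aleph_1$, so we may assume that $L=(\omg,\tri)$. It cannot contain a real type: it would then be a real type itself, which Lemma \ref{lm:real} rules out. So $L$ is an Aronszajn line, and $T(L)$ is resilient by Lemma \ref{lm:free}.

Then $T(L)$ is also resilient in each $V[G_\xi]$ that contains $L$. Indeed, a name for an uncountable branch over $V[G_\xi]$ remains such a name over $V[G]$. So $\QQ(T(L))$ is the iterand at some stage $\xi$ with $L\in V[G_\xi]$. Now Lemma \ref{lm:aron} shows that $L$ is not minimal, a contradiction.
\end{proof}

\section{Open problems}

Moore's model satisfies CH, and ours satisfy $2^{\aleph_0}=2^{\aleph_1}$. Each of our iterands adds reals, so our method does not reach the remaining case.

\begin{prob}
Can $\omg$ and $-\omg$ be the only minimal uncountable linear orders when $\aleph_1<2^{\aleph_0}<2^{\aleph_1}$?
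\end{prob}

\begin{center}$\star$\end{center}

The proof of Main Lemma \ref{lm:main} relies on the definability of the iterands below each countable level. This suggests asking about fragments of Martin's Axiom with no such restriction.

\begin{prob}
Does Martin's Axiom for $\sigma$-centered posets and $\aleph_1$ dense sets imply that there is a minimal Aronszajn line?
\end{prob}

\begin{center}$\star$\end{center}

Finally, the poset $\QQ(T)$ is not ccc when $T$ has an uncountable branch. So our argument does not cover all the orders treated in \cite{LM}.

\begin{prob}
Is it consistent with $\cc>\aleph_2$ that no linear order is minimal with respect to being non-$\sigma$-scattered?
\end{prob}

\begin{thebibliography}{99}

\bibitem{baumiso} J. E. Baumgartner, All $\aleph_1$-dense sets of reals can be isomorphic, Fund. Math. 79 (1973), 101--106.

\bibitem{baum} J. E. Baumgartner, Order types of real numbers and other uncountable orderings, in: Ordered Sets, Reidel, 1982, 239--277.

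\bibitem{BMR} J. E. Baumgartner, J. Malitz and W. Reinhardt, Embedding trees in the rationals, Proc. Nat. Acad. Sci. U.S.A. 67 (1970), 1748--1753.

\bibitem{CCM} R. Camerlo, R. Carroy and A. Marcone, Linear orders: when embeddability and epimorphism agree, arXiv:1701.02020.

\bibitem{CEM} J. Cummings, T. Eisworth and J. T. Moore, On minimal non-$\sigma$-scattered linear orders, Adv. Math. 441 (2024), 109540.

\bibitem{DS} K. J. Devlin and S. Shelah, A weak version of $\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$, Israel J. Math. 29 (1978), 239--247.

\bibitem{JS} J. I. Ihoda (H. Judah) and S. Shelah, Souslin forcing, J. Symbolic Logic 53 (1988), 1188--1207.

\bibitem{jech} T. Jech, Set Theory, third millennium edition, Springer, 2003.

\bibitem{KM} J. Krueger and E. Martinez Mendoza, Countryman lines and the Continuum Hypothesis, arXiv:2607.23757.

\bibitem{LM} H. Lamei Ramandi and J. T. Moore, There may be no minimal non-$\sigma$-scattered linear orders, Math. Res. Lett. 25 (2018), 1957--1975.

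\bibitem{moore} J. T. Moore, $\omg$ and $-\omg$ may be the only minimal uncountable linear orders, Michigan Math. J. 55 (2007), 437--457.

\bibitem{soukup} D. T. Soukup, Uncountable strongly surjective linear orders, Order 36 (2019), 43--64.

\bibitem{soukup2} D. T. Soukup, A model with Suslin trees but no minimal uncountable linear orders other than $\omg$ and $-\omg$, Israel J. Math. 233 (2019), 199--224.

\bibitem{trees} S. Todorcevic, Trees and linearly ordered sets, in: Handbook of Set-Theoretic Topology, North-Holland, 1984, 235--293.

\bibitem{walks} S. Todorcevic, Walks on Ordinals and Their Characteristics, Progress in Mathematics 263, Birkh\"auser, 2007.

\end{thebibliography}
\end{document}
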